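\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\bmix}{\beta_{\rm mix}}

\begin{document}

\title{Minimax rates of density estimation\\ for $\beta$-dependent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax exponent of the $\LL^p$-integrated risk for estimating the marginal density of a stationary sequence. The result covers every $p\ge1$, every Besov smoothness and every polynomial decay of the dependence coefficients, for $\beta$-dependent as well as $\beta$-mixing sequences. The upper and lower bounds agree up to constants, except for critical values of the parameters, where they agree up to logarithms. One estimator attains all these rates without knowing the strength of the dependence. The main tool is a Rosenthal inequality that only involves the conditional law of a single future observation. It also removes the two-point coefficients from the risk bounds of Dedecker and Merlev\`ede.
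\end{abstract}

\section{Introduction}

Let $(Y_i)_{i\in\mathbb Z}$ be a strictly stationary sequence with marginal density $f$. We consider four questions on the estimation of $f$ from $Y_1,\dots,Y_n$, all suggested by the article \cite{DM} of Dedecker and Merlev\`ede.

\begin{enumerate}
\item \emph{Which coefficients are needed?} For $p\ge2$, Viennet \cite{V} showed that the $\LL^p$-integrated risk of the classical estimators has the same order as for iid data \cite{BH} if the $\beta$-mixing coefficients satisfy $\sum k^{p-2}\bmix(k)<\infty$. In \cite{DM}, which improves on \cite{MP}, these are replaced by weaker coefficients $\beta_{2,Y}(k)$, built on the conditional law of two future observations. We prove the same bounds with the one-point coefficients $\beta_{1,Y}(k)$ of \cite{DP} (Proposition \ref{kern}). In \cite{DP,DM} this was achieved only for $p\le2$.

\item \emph{What is the best possible rate?} Suppose that the coefficients are $O(k^{-a})$ and that $f$ has smoothness $s$ in $\LL^p([0,1])$. The bounds of \cite{DM} give the iid rate $n^{-ps/(2s+1)}$ if $a>\max(1,p-1)$, and a slower rate otherwise. Our main result, Theorem \ref{main}, gives the minimax exponent for all $p\ge1$, $s>0$ and $a>0$. It is strictly better than the exponent of \cite{DM} whenever $a<\max(1,p-1)$. In particular, the true threshold for the iid rate is
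\begin{equation}\label{astar}
a^*=1+\frac{(p-2)_+}{1+\min(ps,1)}\,.
\end{equation}
For $p>2$ and $s\ge1/p$, this is $p/2$ instead of $p-1$.

\item \emph{Does mixing help?} Theorem \ref{main} also treats $\beta$-mixing sequences. The two exponents coincide if $a\ge1$, but not always if $a<1$. For $p=1$ and $a<1$, the minimax rate is $n^{-as/(a+s+as)}$ under $\beta$-mixing and $n^{-as/(1+s+as)}$ under $\beta$-dependence. The bound of \cite{DM} is $n^{-as/(1+2s)}$.

\item \emph{What does this give for intermittent maps?} In Section \ref{maps} we improve the rate of \cite{DM} for estimating their invariant density in the long-range dependent case.
\end{enumerate}

Much of the related literature concerns adaptation to the smoothness, and obtains the iid rates under stronger mixing conditions; see \cite{TV,Le} and the discussion in \cite{ADD}. Under slow mixing, Deb and Mukherjee \cite{DeM} bound suprema of empirical processes, and Lovas and Tukora \cite{LT} give deviation bounds for median-of-means estimators. For linear processes, Hall and Hart \cite{HH} observed that long memory limits the rate however smooth $f$ is. We know of no earlier determination of the minimax rate over the classes considered here. We take the smoothness as known, and we do not determine the logarithmic factors in the critical cases.

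Our main tool is the Rosenthal inequality of Section \ref{ros}. The proofs of \cite{MP,DM} control conditional variances, and this is why they need two future observations. We use instead that the centered increments of a nonnegative function are bounded below by minus its mean. This gives a pathwise bound on the quadratic term by the partial sums themselves.

\section{A Rosenthal inequality with one-point coefficients}\label{ros}

Let $\F_i=\sigma(Y_k,k\le i)$ and $\E_i=\E(\cdot|\F_i)$. We write $\|dh\|$ for the total variation of a function $h$, and we set $1/p'=1-1/p$. The symbol $\ll$ hides a constant that depends only on the fixed parameters of the statement, and not on $n$ or on the law of the sequence.

\begin{Definition}
Let $b_i(0)=1$ and, for $k\ge1$,
\[
b_i(k)=\sup_{t\in\R}\big|\PP(Y_{i+k}\le t|\F_i)-\PP(Y_0\le t)\big|\,.
\]
Set $\beta(k)=\E(b_0(k))$, $B_i=\sum_{k=0}^{n-1}b_i(k)$ and $B=B_0$.
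\end{Definition}

For $k\ge1$, $\beta(k)$ is the coefficient $\beta_{1,Y}(k)$ of \cite{DM}. It is at most $\beta_{2,Y}(k)$. It is also at most the mixing coefficient $\bmix(k)$, which is the expected value of $\sup_G|\PP(G|\F_0)-\PP(G)|$, the supremum being over $G\in\sigma(Y_i,i\ge k)$.

We use two known facts \cite{DP,V}. First, integrating by parts,
\begin{equation}\label{bv}
|\E_i h(Y_{i+k})-\E h(Y_0)|\le\|dh\|\,b_i(k)\,.
\end{equation}
Second, for $q\ge1$,
\begin{equation}\label{momB}
\E(B^q)\le q\sum_{k=0}^{n-1}(k+1)^{q-1}\beta(k)\,.
\end{equation}
Indeed, adding $b_0(k)\le 1$ to $b_0(0)+\dots+b_0(k-1)\le k$ increases the $q$-th power by at most $q(k+1)^{q-1}b_0(k)$.

\begin{Proposition}\label{rosen}
Let $p\ge2$ and let $h$ have bounded variation. Set $\mu=\E|h(Y_0)|$, $S_k=\sum_{i=1}^k(h(Y_i)-\E h(Y_i))$ and $S_n^*=\max_{k\le n}|S_k|$. If $\|dh\|\le1$, then for every $\tau\in(0,\infty]$,
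\begin{equation}\label{ros1}
\E(S_n^*\wedge\tau)^p\ll n\,\E\Big[(|h(Y_0)|+\mu)\,B\,\big\{(B+\sqrt{n\mu B})\wedge\tau\big\}^{p-2}\Big]\,.
\end{equation}
Consequently, without restriction on $\|dh\|$,
\begin{multline}\label{ros2}
\E(S_n^*)^p\ll (n\|dh\|)^{p/2}\mu^{p/2-1}\,\E\big[(|h(Y_0)|+\mu)B^{p/2}\big]\\
+n\|dh\|^{p-1}\,\E\big[(|h(Y_0)|+\mu)B^{p-1}\big]\,.
\end{multline}
The constants depend only on $p$.
\end{Proposition}

The proof is in Section \ref{proofros}. The truncated form \eqref{ros1} is what will take us below Viennet's condition.

\begin{Remark}
Proposition 2.1 of \cite{DM} has the smaller first term $(n\sum_{i<n}|{\rm Cov}(h(Y_0),h(Y_i))|)^{p/2}$. For $p>2$, that term cannot be kept with one-point coefficients and a constant depending only on $p$. To see this, fix an integer $L$. With probability $1-1/L$, let the $Y_i$ be iid and uniform on $[0,1]$. With probability $1/L$, let them be iid uniform variables each repeated $L$ times, with a uniform phase. Take $h={\bf 1}_{[0,1/2]}$. The covariance sum is at most $1/2$, and $\beta(k)=0$ for $k\ge L$, so the remaining terms would be $O(n)$. However, $\liminf n^{-p/2}\E|S_n|^p\ge L^{-1}(L/4)^{p/2}$, which is unbounded in $L$.
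\end{Remark}

\section{$\LL^p$-integrated risk for linear estimators}\label{lin}

We consider estimators $f_n(x)=n^{-1}\sum_{i=1}^n\K(x,Y_i)$, where $\K$ is measurable and satisfies, for some $m>0$ and all $x,y$,
\begin{equation}\label{adm}
\|d\K(x,\cdot)\|\le c_1m\,,\qquad\int|\K(u,y)|\,du\le c_2\,,\qquad\int|\K(x,u)|\,du\le c_2\,.
\end{equation}
A kernel estimator with kernel $K$ and bandwidth $1/m$ has this form, with $c_1=\|dK\|$ and $c_2=\|K\|_1$. So does the projection estimator on piecewise polynomials of degree at most $r$, for which
\begin{equation}\label{pp}
\K(x,y)=m\sum_{j=1}^m\sum_{i=0}^rQ_i(mx-j+1)\,Q_i(my-j+1)\,.
\end{equation}
Here $Q_0,\dots,Q_r$ are the orthonormal polynomials on $(0,1]$, extended by zero. We write $I_j=((j-1)/m,j/m]$ and $Z=f_n-\E(f_n)$.

\begin{Proposition}\label{kern}
Let $p\ge2$ and $V_p(n)=\sum_{k=0}^{n-1}(k+1)^{p-2}\beta(k)$. If $p>2$, assume that $f\in\LL^p(\R)$. Then, with a constant depending only on $p$,
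\[
\E\int_\R|Z(x)|^pdx\ll\Big(\frac{c_1c_2m}{n}\,\|f\|_p^{\frac{p-2}{p-1}}\,V_p(n)^{\frac1{p-1}}\Big)^{p/2}+c_2\Big(\frac{c_1m}{n}\Big)^{p-1}V_p(n)\,.
\]
\end{Proposition}

For kernel estimators and $p>2$, this is Proposition 3.1 of \cite{DM} with $\beta_{1,Y}$ in place of $\beta_{2,Y}$. The case $p=2$ is due to Dedecker and Prieur \cite{DP}.

We turn to long-range dependence. From now on, $\|\cdot\|_p$ is the norm of $\LL^p([0,1])$. For $a>0$ and $A>0$, we consider two assumptions, and we attach a number $\chi$ to each:
\begin{align*}
{\rm(D)}\qquad&\beta(k)\le Ak^{-a}\ \text{ for }k\ge1,&&\chi=1;\\
{\rm(M)}\qquad&\bmix(k)\le Ak^{-a}\ \text{ for }k\ge1,&&\chi=\min(a,1).
\end{align*}

\begin{Proposition}\label{long}
Let $p\ge1$, $m\ge1$, $n\ge2$ and $0<a\le1$. Set $\theta=\max\{\chi,(1+a)/p'\}$.
\begin{enumerate}
\item Let $a<1$. Assume either {\rm(D)} and $p'\ne1+a$, or {\rm(M)} and $p>1+a$. Then $\PP(\|Z\|_p>t)\ll m^\theta n^{-a}t^{-1-a}$, uniformly in $t>0$.
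\item Let $a<1$ and $p<1+a$. Under {\rm(D)} or {\rm(M)}, $\E\|Z\|_p^p\ll(m^\chi n^{-a})^{p/(1+a)}$.
\item In all cases, under {\rm(D)} or {\rm(M)}, $\E\|Z\|_p^{1+a}\ll m^\theta n^{-a}(\log n)^{1+a}$.
\end{enumerate}
\end{Proposition}

Under (D), Item 2 replaces the bound $(m/n^a)^{p/2}$ of \cite[Proposition 4.2]{DM} by $(m/n^a)^{p/(1+a)}$.

\begin{Remark}
The trigonometric basis was left open in \cite{DM}. If $f$ is supported in $[0,1]$ and $p>1$, both propositions apply to it. Indeed, the de la Vall\'ee Poussin kernel of order $m$, restricted to $[0,1]^2$, satisfies \eqref{adm} by Bernstein's inequality in $\LL^1$. The trigonometric projection estimator is the $m$-th Fourier sum of the resulting estimator, and Fourier sums are uniformly bounded in $\LL^p$ by M.~Riesz's theorem.
\end{Remark}

\section{Minimax $\LL^p$-integrated risk}\label{mini}

Fix $p\ge1$, $s>0$ and $R>1$, and let $r=[s]$. Let $\mathcal B$ be the set of densities on $[0,1]$ such that
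\[
\|f\|_p+\sup_{t>0}t^{-s}\omega_{r+1}(f,t)_p\le R\,,
\]
where $\omega_{r+1}$ is the modulus of smoothness of order $r+1$. This is a ball of the space ${\rm Lip}^*(s,\LL^p)=B_{s,p,\infty}$ used in \cite{DM}. Define
\[
\mathcal R_n=\inf_{\hat f}\ \sup\ \E\|\hat f-f\|_p^p\,.
\]
The infimum is over all estimators based on $Y_1,\dots,Y_n$. The supremum is over all stationary sequences with $f\in\mathcal B$ that satisfy (D), or alternatively (M).

Let $f_{n,m}$ be the estimator given by \eqref{pp}. Its expectation is the orthogonal projection $\Pi_mf$ of $f$ on piecewise polynomials. Set $\hat d_0=f_{n,1}$, $\hat d_j=f_{n,2^j}-f_{n,2^{j-1}}$ for $j\geq 1$, and $d_j=\E(\hat d_j)$. By the Jackson inequality for piecewise polynomials (\cite{DVL}, Chapter 12), there is $C_0=C_0(s,p,R)$ such that, for $f\in\mathcal B$ and $j\ge0$,
\begin{equation}\label{jack}
\|f-\Pi_{2^j}f\|_p\le C_02^{-js}\quad\text{and}\quad\|d_j\|_p\le C_02^{-js}\,.
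\end{equation}
Our estimator shrinks each level back to the ball in which its expectation lies:
\begin{equation}\label{est}
\hat f_n=\sum_{0\le j\le\log_2n}\min\Big\{1,\frac{C_02^{-js}}{\|\hat d_j\|_p}\Big\}\,\hat d_j\,.
\end{equation}
It does not depend on $a$, on $A$, or on which of (D) and (M) holds. Finally, let
\begin{gather*}
\kappa=(1+a)s+\max\Big\{\chi,\frac{1+a}{p'}\Big\}+(a-1)_+\Big(s-\frac1p\Big)_+\,,\\
\rho=\min\Big\{\frac{ps}{2s+1},\ a,\ \frac{aps}{\kappa}\Big\}\,.
\end{gather*}
We call the parameters \emph{critical} if $a\le a^*$ and one of the following holds:
\[
a=a^*,\qquad a=1,\qquad(1+a)/p'=\chi,\qquad ps=\kappa,\qquad ps=1<a\,.
\]

\begin{Theorem}\label{main}
Let $p\ge1$, $s>0$, $a>0$, $A>0$ and $R>1$. For each of the classes {\rm(D)} and {\rm(M)}, there are positive constants $c,C$ such that, for all $n\ge2$,
\[
c\,n^{-\rho}\le\mathcal R_n\le\sup\E\|\hat f_n-f\|_p^p\le
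\begin{cases}
C\,n^{-\rho}&\text{if the parameters are not critical,}\\
C\,n^{-\rho}(\log n)^C&\text{otherwise.}
\end{cases}
\]
Moreover, $\rho=ps/(2s+1)$ if and only if $a\ge a^*$.
\end{Theorem}

To read the formula, put
\[
\kappa_1=(1+a)s+\chi\,,\qquad\kappa_2=(1+a)(s+1/p')\,,\qquad\kappa_3=1+a(2s+1-2/p)\,.
\]
\begin{itemize}
\item If $a\le1$, then $\kappa=\max(\kappa_1,\kappa_2)$. For $a<1$, this exceeds $a(2s+1)$.
\item If $a\ge1$ and $p\le2$, then $\kappa\le a(2s+1)$.
\item If $a\ge1$ and $p>2$, then $\kappa=\kappa_2$ for $ps\le1$, and $\kappa=\kappa_3$ for $ps\ge1$.
\end{itemize}
In all three cases, $\kappa\le a(2s+1)$ exactly when $a\ge a^*$. Since $a^*\ge\max(1,p/2)>ps/(2s+1)$, this proves the last assertion of the theorem.

\begin{Remark}
Let $a<\bar a=\max(1,p-1)$. The exponent obtained in \cite[Section 4]{DM} is then $aps/(\bar a(2s+1))$. Both $ps$ and $\kappa$ are smaller than $\bar a(2s+1)$, so $\rho$ is strictly larger. For $p>2$, the threshold $a^*$ tends to Viennet's value $p-1$ only as $s\to0$.
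\end{Remark}

\begin{Remark}
If $a<1$ and $p<1+a$, no shrinkage is needed. By Item 2 of Proposition \ref{long}, the estimator $f_{n,m}$ with $m$ of order $n^{a/\kappa}$ attains the minimax rate.
\end{Remark}

\section{Application to intermittent maps}\label{maps}

Let $\gamma\in(1/2,1)$, and let $T$ be the map of \cite{LSV}, given by $T(x)=x(1+2^\gamma x^\gamma)$ on $[0,1/2)$ and $T(x)=2x-1$ on $[1/2,1]$. We use the following facts, collected in \cite[Section 5]{DM}. The invariant density $h_\gamma$ is non-increasing, and $h_\gamma(x)\ll x^{-\gamma}$. The regular histogram with $m$ cells has $\LL^1$-bias $O(m^{\gamma-1})$. Under the invariant measure, $(T,\dots,T^n)$ has the law of $(Y_n,\dots,Y_1)$, for a stationary Markov chain that satisfies (D) with $a=(1-\gamma)/\gamma$ (see \cite{DDT}).

By Item 2 of Proposition \ref{long}, the random part of the $\LL^1$-risk of the histogram is $O(m^\gamma n^{\gamma-1})$. With $m=[n^{1-\gamma}]$, the risk is therefore $O(n^{-(1-\gamma)^2})$. The exponent in \cite{DM} is $(1-\gamma)^2/(\gamma(3-2\gamma))$, which is smaller because $\gamma(3-2\gamma)>1$.

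A change of variables gives more. Let $\vartheta>1/(1-\gamma)$. The sequence $(Y_i^{1/\vartheta})$ has the same coefficients $\beta(k)$, and its density is $\vartheta y^{\vartheta-1}h_\gamma(y^\vartheta)$. This is the product of an increasing and a non-increasing function. Integrating by parts, its variation is $\ll\int_0^1y^{\vartheta(1-\gamma)-2}dy<\infty$, so its histogram has $\LL^1$-bias $O(1/m)$. The $\LL^1$-distance between densities is preserved when we map back by $y\mapsto y^\vartheta$. Taking $m=[n^{(1-\gamma)/(1+\gamma)}]$, we obtain an estimator of $h_\gamma$ with $\LL^1$-risk
\[
O\big(n^{-(1-\gamma)/(1+\gamma)}\big)\,.
\]
For $\gamma=3/4$ this is $n^{-1/7}$, against $n^{-1/18}$ in \cite{DM}. We do not claim that it is optimal for these particular maps.

\section{Proofs for Sections \ref{lin} and \ref{mini}}

\subsection{Proof of Proposition \ref{kern}}

Let $\mu(x)=\E|\K(x,Y_0)|$. Consider on $\R\times\Omega$ the measure $d\Lambda=(|\K(x,Y_0)|+\mu(x))\,dx\,d\PP$. Apply \eqref{ros2} to $h=\K(x,\cdot)$ and integrate in $x$:
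\[
\E\int|Z(x)|^pdx\ll\Big(\frac{c_1m}n\Big)^{p/2}\int\mu^{p/2-1}B^{p/2}d\Lambda+\Big(\frac{c_1m}n\Big)^{p-1}\int B^{p-1}d\Lambda\,.
\]
By \eqref{adm} and \eqref{momB}, $\int B^{p-1}d\Lambda\le2c_2\E(B^{p-1})\ll c_2V_p(n)$. This settles the case $p=2$.

For $p>2$, Jensen's inequality gives $\mu(x)^p\le c_2^{p-1}\int|\K(x,y)|f(y)^pdy$. Hence $\int\mu^{p-1}d\Lambda=2\int\mu^pdx\le2c_2^p\int_\R f^p$. We conclude with H\"older's inequality:
\[
\int\mu^{p/2-1}B^{p/2}d\Lambda\le\Big(\int\mu^{p-1}d\Lambda\Big)^{\frac{p-2}{2(p-1)}}\Big(\int B^{p-1}d\Lambda\Big)^{\frac p{2(p-1)}}.\eqno\qed
\]

\subsection{Proof of Proposition \ref{long}}

We use a dyadic form of the martingale decomposition of McLeish \cite{McL}. Related moment bounds in smooth Banach spaces are given in \cite{DM15}. We need the following consequence of the uniform smoothness of $\LL^p$ \cite{Pi}: if $1\le q\le\min(p,2)$ and $(D_i)$ are $\LL^p$-valued martingale differences, then
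\begin{equation}\label{type}
\E\Big\|\sum_iD_i\Big\|_p^q\ll\sum_i\E\|D_i\|_p^q\,.
\end{equation}

Let $\xi_i=\K(\cdot,Y_i)-\E\K(\cdot,Y_i)$. By \eqref{bv} and \eqref{adm}, $\|\E_0\xi_k\|_\infty\ll mb_0(k)$ and $\|\E_0\xi_k\|_1\ll1$. Hence $\|\E_0\xi_k\|_p\ll\min(u,u^{1/p'})$, with $u=mb_0(k)$. The $q$-th power of this minimum is at most $u$ if $1\le q\le p'$, and at most $m^{q/p'}b_0(k)$ if $q\ge p'$.

Under (M), let $\bar b(k)\le 1$ be the total variation distance between the law of $Y_k$ given $\F_0$ and the law of $Y_0$. Then $\|\E_0\xi_k\|_1\ll\bar b(k)$ and $\|\E_0\xi_k\|_\infty\ll m\bar b(k)$, so that $\|\E_0\xi_k\|_p\ll m^{1/p'}\bar b(k)$. Thus, for $k\ge0$ and $1\le q\le 2$,
\begin{equation}\label{mq}
\E\|\E_0\xi_k\|_p^q\ll m_q(k+1)^{-a},\qquad
m_q=\begin{cases}\max(m,m^{q/p'})&\text{under (D)},\\ m^{q/p'}&\text{under (M)}.\end{cases}
\end{equation}

Let $W_\ell=n^{-1}\sum_{i=1}^n\E_{i-\ell}\xi_i$, so that $W_0=Z$. Let $N$ be the power of two in $[n,2n)$. Write $Z=\sum_\ell U_\ell$, where $\ell$ runs over $\{1/2,1,2,4,\dots,N\}$ and
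\[
U_{1/2}=W_0-W_1\,,\qquad U_\ell=W_\ell-W_{2\ell}\ \ (1\le\ell<N)\,,\qquad U_N=W_N\,.
\]
For $1\le\ell<N$, group the indices $i$ according to their residue modulo $\ell$. Then $nU_\ell$ is a sum of $\ell$ martingales, each with at most $2n/\ell$ differences $\E_{i-\ell}\xi_i-\E_{i-2\ell}\xi_i$. Also $nU_{1/2}$ is a single martingale, and $U_N$ is handled by the triangle inequality. By \eqref{type} and \eqref{mq}, for every $\ell$,
\begin{equation}\label{piece}
\E\|U_\ell\|_p^q\ll m_q\,n^{1-q}\,\ell^{\,q-1-a}\qquad\text{if }1\le q\le\min(p,2)\,.
\end{equation}
Let $L>0$. Minkowski's inequality and the summation of a geometric series give
\begin{equation}\label{split}
\begin{aligned}
\E\Big\|\sum_{\ell>L}U_\ell\Big\|_p^q&\ll m_qn^{1-q}L^{q-1-a}&&\text{if }1\le q<1+a,\ q\le p,\\
\E\Big\|\sum_{\ell\le L}U_\ell\Big\|_p^q&\ll m_qn^{1-q}L^{q-1-a}&&\text{if }1+a<q\le\min(p,2).
\end{aligned}
\end{equation}

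\emph{Item 1.} Under (D) we may assume $p\ge2$, since $\theta=1$ for all $p\le2$. By \eqref{split} and Markov's inequality, if $1\le q_0<1+a<q_1\le\min(p,2)$, then
\[
\PP(\|Z\|_p>t)\ll nL^{-1-a}\sum_{q\in\{q_0,q_1\}}m_q\Big(\frac L{nt}\Big)^q\,.
\]
The result follows from these choices:
\begin{itemize}
\item under (D) with $p'>1+a$, take $(q_0,q_1)=(1,p')$ and $L=nt$;
\item under (D) with $p'<1+a$, take $(q_0,q_1)=(p',2)$ and $L=ntm^{-1/p'}$;
\item under (M), take $(q_0,q_1)=(1,\min(p,2))$ and $L=ntm^{-1/p'}$.
\end{itemize}

\emph{Item 2.} Under (D), we have $p'>2$ and $\theta=1$, and it suffices to integrate the tail bound of Item 1. Under (M), use the first line of \eqref{split} with $p=q=1$ and the second with $p=q=2$, taking $L=nt/m$. Markov's inequality on the probability space $[0,1]\times\Omega$ gives $\int_0^1\PP(|Z(x)|>t)dx\ll(m/n)^at^{-1-a}$. Integrating this tail bound gives the claim.

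\emph{Item 3.} Apply \eqref{piece} with $q=1+a$, after replacing $p$ by $\max(p,2)$ under (D) and by $\max(p,1+a)$ under (M). Then $m_q=m^\theta$, and there are $O(\log n)$ values of $\ell$. \qed

\subsection{Proof of the upper bound in Theorem \ref{main}}

If $p>2$, then $a^*<p-1$. If moreover $a>a^*$, we can decrease $a$ to a value in $(a^*,p-1)$ for which $\kappa\ne ps$, and this does not change $\rho$. So we assume that $a<p-1$ when $p>2$.

In this subsection, $m$ is a power of two with $m\le n$. Let
\[
Z_m=f_{n,m}-\Pi_mf\qquad\text{and}\qquad\Delta_m=\E\big(1\wedge m^s\|Z_m\|_p\big)^p.
\]
If $\|d\|_p\le\varrho$ and $\tilde d=\min(1,\varrho/\|\hat d\|_p)\hat d$, then $\|\tilde d-\hat d\|_p\le\|\hat d-d\|_p$. Hence $\|\tilde d-d\|_p\le2\min(\varrho,\|\hat d-d\|_p)$. Together with \eqref{jack}, this yields
\begin{equation}\label{sum}
\big(\E\|\hat f_n-f\|_p^p\big)^{1/p}\ll n^{-s}+\sum_mm^{-s}\Delta_m^{1/p}\,.
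\end{equation}

\begin{Lemma}\label{level}
There is $\eta\in(0,1]$, with $\eta=1$ or $\eta\kappa>ps$, such that
\[
\Delta_m\ll\big(1\wedge m^{2s+1}n^{-1}\big)^{p/2}+\big(1\wedge m^\kappa n^{-a}\big)^\eta\,.
\]
In the critical cases, the right-hand side is multiplied by a power of $\log n$.
\end{Lemma}

Insert this bound in \eqref{sum}. The first term contributes $O(n^{-s/(2s+1)})$. The second contributes $O(n^{-as/\kappa})$ if $\eta\kappa>ps$, and $O(n^{-a/p})$ if $\eta=1$ and $\kappa<ps$. If $\eta=1$ and $\kappa=ps$, it contributes $O(n^{-a/p}\log n)$. The upper bound follows.

\medskip\noindent{\bf Proof of Lemma \ref{level}.} Since $\Delta_m\le1$, the truncations at $1$ come for free. Put $x_m=m^\kappa n^{-a}$.

\emph{Case $a\le1$.} Here $\kappa=(1+a)s+\theta$. Under (M) with $a<1$ and $p<1+a$, Item 2 of Proposition \ref{long} gives the result with $\eta=p/(1+a)$. Otherwise, Item 1 gives $\PP(m^s\|Z_m\|_p>t)\ll x_mt^{-1-a}$; when $a=1$ or $(1+a)/p'=\chi$, Item 3 gives the same bound with a logarithmic factor. Therefore
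\[
\E(1\wedge m^s\|Z_m\|_p)^q\ll x_m\qquad\text{for every }q>1+a\,.
\]
If $p>1+a$, take $q=p$ and $\eta=1$. If $p\le1+a$, take $q\in(1+a,\kappa/s)$, and Jensen's inequality gives the result with $\eta=p/q$.

\emph{Case $a>1$, $p\le2$.} By Proposition \ref{kern}, $\E\|Z_m\|_2^2\ll m/n$. Hence $\Delta_m\ll(m^{2s+1}/n)^{p/2}$.

\emph{Case $1<a<p-1$.} Let $S_n(i,j)$ be the centered partial sum associated with the function $Q_i(m\,\cdot-j+1)$. This function has variation $O(1)$, and its modulus is $\ll{\bf 1}_{I_j}$. Set
\[
\tau=nm^{-s-1/p'}\qquad\text{and}\qquad L=m\tau^2/n=nm^{-2s-1+2/p}\,.
\]
By \eqref{pp}, $m^{sp}\|Z_m\|_p^p\ll\tau^{-p}\sum_{i,j}|S_n(i,j)|^p$. Hence $\Delta_m\ll\tau^{-p}\sum_{i,j}\E(|S_n(i,j)|\wedge\tau)^p$.

Let $P_j=\PP(Y_0\in I_j)$ and $H(j)=mP_j$. Let $\Lambda$ be the measure on $\{1,\dots,m\}\times\Omega$ that equals $({\bf 1}_{I_j}(Y_0)+P_j)\,d\PP$ on $\{j\}\times\Omega$. Its marginals are $(2P_j)_j$ and $2\PP$. By \eqref{ros1},
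\begin{equation}\label{J}
\Delta_m\ll J_1+J_2,\qquad
\begin{aligned}
J_1&=\frac n{\tau^2}\int B\Big(1\wedge\frac B\tau\Big)^{p-2}d\Lambda\,,\\
J_2&=\frac mL\int B\Big(1\wedge\frac{HB}L\Big)^{p/2-1}d\Lambda\,.
\end{aligned}
\end{equation}

For every integer $\ell\ge1$, we have $B\le\ell+\sum_{k\ge\ell}b_0(k)$. By Markov's inequality, $\PP(B>2\ell)\le\ell^{-1}\sum_{k\ge\ell}\beta(k)$. Thus $\Lambda(B>x)\ll x^{-a}$, and so $\int_GB\,d\Lambda\ll\Lambda(G)^{1-1/a}$ for every measurable set $G$.

Now suppose that $V\ge0$ satisfies $\Lambda(V>x)\ll x^{-u}$, and set $\zeta=u(1-1/a)$. For $\alpha>0$ and $y>0$, Fubini's theorem gives
\begin{equation}\label{tail}
\int B\Big(1\wedge\frac Vy\Big)^\alpha d\Lambda\ll y^{-\alpha}\int_0^yx^{\alpha-1}(1\wedge x^{-\zeta})\,dx\ll y^{-\min(\alpha,\zeta)}\,,
\end{equation}
with an extra factor $\log(2+y)$ if $\alpha=\zeta$.

Take $V=B$, $\zeta=a-1$ and $\alpha=p-2>\zeta$. We get $J_1\ll n\tau^{-1-a}=m^{\kappa_2}n^{-a}\le x_m$.

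For $J_2$ we take $V=HB$ and $\alpha=p/2-1$. If $\zeta>\alpha$, then
\begin{equation}\label{gauss}
J_2\ll mL^{-p/2}=(m^{2s+1}/n)^{p/2}\,.
\end{equation}
If $\zeta\le\alpha$, then $J_2\ll mL^{-1-\zeta}$, with a factor $\log n$ when $\zeta=\alpha$. It remains to find $\zeta$. Since $d_j$ is a piecewise polynomial on $2^j$ cells, $\|d_j\|_\infty\ll2^{j/p}\|d_j\|_p$. Hence, by \eqref{jack},
\begin{equation}\label{sup}
\|\Pi_{2^k}f\|_\infty\ll\sum_{j=0}^k2^{j(1/p-s)}\,.
\end{equation}
Note also that $H\le\|\Pi_mf\|_\infty$, because $\Pi_m$ preserves the integral over each $I_j$.

\smallskip
(i) Let $ps>1$. Then $H$ is bounded, so $\zeta=a-1$. If $a>p/2=a^*$, then \eqref{gauss} holds. Otherwise $mL^{-1-\zeta}=m^{\kappa_3}n^{-a}=x_m$, and we take $\eta=1$.

\smallskip
(ii) Let $ps<1$, and set $v=(p-1+ps)/(1-ps)$, so that $v>1$ and $1/(1+v)=1/p-s$. We claim that $\Lambda(H>x)\ll x^{-v}$. For $x$ large, use \eqref{sup} to choose $k$ such that $\|\Pi_{2^k}f\|_\infty\le x/2$ and $2^{k(1/p-s)}$ is of order $x$. Let $G$ be the union of the cells $I_j$ with $H(j)>x$, let $|G|$ be its length, and let $P=\int_Gf$. Then $|G|\le P/x$, and by \eqref{jack},
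\[
P\le\tfrac x2|G|+C_02^{-ks}|G|^{1/p'}\le\tfrac12P+C_02^{-ks}(P/x)^{1/p'}\,.
\]
Hence $P\ll2^{-ksp}x^{1-p}\ll x^{-v}$, which proves the claim.

It follows that
\[
\Lambda(HB>x)\le\Lambda\big(H>x^{\frac a{a+v}}\big)+\Lambda\big(B>x^{\frac v{a+v}}\big)\ll x^{-\frac{av}{a+v}}\,.
\]
Thus $1+\zeta=a\eta_0$, where $\eta_0=(1+v)/(a+v)<1$. The inequality $a\eta_0>p/2$ is equivalent to $a>(p-1+ps)/(1+ps)=a^*$, and in that case \eqref{gauss} holds. Otherwise, use $L=nm^{-(v-1)/(v+1)}$ and $\kappa=\kappa_2=(1+a)v/(1+v)$ to get $mL^{-1-\zeta}=x_m^{\eta_0}$. We can then take $\eta=\eta_0$, since $\eta_0\kappa=v(1+a)/(a+v)>1>ps$.

\smallskip
(iii) Let $ps=1$. Since \eqref{jack} also holds with any smaller $s$, the claim in (ii) holds for every finite $v$. If $a>p/2=a^*$, a large $v$ gives $\zeta>\alpha$, and \eqref{gauss} holds. If $a\le p/2$, the parameters are critical. Then $H\ll\log n$ by \eqref{sup}, and the argument of (i) applies up to a power of $\log n$. \qed

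\subsection{Proof of the lower bound in Theorem \ref{main}}

Since $\mathcal R_n$ is non-increasing, we may take $n$ large. We use the two-point and Assouad methods (\cite{Ts}, Chapter 2). Slowly moving Markov chains are a familiar source of such lower bounds; see for instance \cite{BJ}.

Let $P_0,P_1$ be two laws of the sample, with marginal densities $f_0,f_1$. For any estimator $\hat f$ and any interval $I$,
\begin{equation}\label{two}
\sum_{i=0,1}\int\!\!\int_I|\hat f-f_i|^pdx\,dP_i\ge2^{1-p}\,\|P_0\wedge P_1\|\int_I|f_0-f_1|^pdx\,.
\end{equation}
Here $\|P_0\wedge P_1\|$ is the total mass of $P_0\wedge P_1$. It is at least $\frac12\exp(-{\rm KL}(P_1,P_0))$, where KL is the Kullback--Leibler divergence \cite{BH}.

Recall that $\omega_{r+1}(g,t)_p\le\min(2^{r+1}\|g\|_p,t^{r+1}\|g^{(r+1)}\|_p)$. Hence a density $1+g$ belongs to $\mathcal B$ if $m^s\|g\|_p$ and $m^{s-r-1}\|g^{(r+1)}\|_p$ are small enough for some $m\ge1$. All the densities below are of this type, provided that the constant $c>0$ is small.

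\medskip\noindent\emph{The processes.} Let $\lambda$ be a probability on a finite set containing $0$, let $\varepsilon=1-\lambda(0)$, and let $L\ge1$. Let $(\sigma_i)$ be the stationary chain which, at each step, is redrawn from $\lambda$ with probability $1/L$ and otherwise does not move. Given $(\sigma_i)$, let the $Y_i$ be independent with densities $g_{\sigma_i}$. The law of $\sigma_k$ given the past up to time $0$ is $\lambda+(1-1/L)^k(\delta_{\sigma_0}-\lambda)$. Therefore
\begin{equation}\label{hmm}
\bmix(k)\le2\varepsilon e^{-k/L}\ll\varepsilon L^ak^{-a}\,.
\end{equation}
With two states $0$ and $1$, the same formula gives
\begin{equation}\label{hmm2}
\beta(k)\ll\varepsilon L^ak^{-a}\sup_t\Big|\int_0^t(g_1-g_0)\Big|\,.
\end{equation}

Fix a smooth density $\psi$ with compact support in $(0,1)$, and let $\psi_m=m\psi(m\,\cdot)$. For $m\ge2$, the norm $\|\psi_m-1\|_p$ is of order $m^{1/p'}$. Fix also a smooth function $\varphi\ne0$ with compact support in $(0,1)$, such that $\int\varphi=0$ and $|\varphi|\le1$. For $\omega\in\{0,1\}^m$, let
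\[
f_\omega(x)=1+cm^{-s}\sum_{j=1}^m\omega_j\varphi(mx-j+1)\,.
\]
Suppose that we have a law $P_\omega$ in the class for each marginal $f_\omega$, and that $\|P_\omega\wedge P_{\omega'}\|$ is bounded below whenever $\omega,\omega'$ differ in a single coordinate $j$. Apply \eqref{two} with $I=I_j$, sum over $j$ and average over $\omega$. This gives $\mathcal R_n\gg m^{-sp}$.

We now prove six lower bounds. Bounds (a), (b), (c), (e) and (f) hold under (M), and hence under (D).

\medskip\noindent(a) \emph{The bound $n^{-ps/(2s+1)}$.} Take iid samples from $f_\omega$, with $m=\lceil n^{1/(2s+1)}\rceil$. The divergence between neighbors is $\ll nm^{-2s-1}\le1$.

\medskip\noindent(b) \emph{The bound $n^{-a}$.} Take two states, with $\varepsilon=cn^{-a}$, $L=n$, $g_0=1+c\varphi$ and $g_1=1$. By \eqref{hmm}, (M) holds. With probability at least $\varepsilon/e$, we have $\sigma_1=\dots=\sigma_n=1$. So the law $P_1$ of the sample satisfies $P_1\ge(\varepsilon/e)P_0$, where $P_0$ is the law of an iid uniform sample. The two marginal densities are at a distance bounded below, and \eqref{two} gives the claim.

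\medskip\noindent(c) \emph{The bound $n^{-aps/\kappa_2}$.} Take two states, with
\[
m=\lceil n^{a/\kappa_2}\rceil,\quad\varepsilon=cm^{-s-1/p'},\quad L=\varepsilon n,\quad g_0=1,\quad g_1=\psi_m\,.
\]
Then $L\to\infty$ and $\varepsilon L^a\le c^{1+a}$, so (M) holds. The probability that $\sigma_1=\dots=\sigma_n=0$ is $(1-\varepsilon)(1-1/n)^{n-1}\ge1/(2e)$. Hence $P_1\ge P_0/(2e)$, with $P_0$ as in (b). The marginal density $1+\varepsilon(\psi_m-1)$ is at distance of order $m^{-s}$ from $1$, and we apply \eqref{two}.

\medskip\noindent(d) \emph{The bound $n^{-aps/\kappa_1}$ under} (D). Here $\kappa_1=(1+a)s+1$. Repeat (c) with
\[
m=\lceil n^{a/\kappa_1}\rceil,\quad\varepsilon=cm^{-s},\quad L=\varepsilon n,\quad g_0=1,\quad g_1(x)=1+\sin(2\pi mx)\,.
\]
The supremum in \eqref{hmm2} is at most $1/m$, and $\varepsilon L^a/m\le c^{1+a}$. So (D) holds, and we conclude as in (c).

\medskip\noindent(e) \emph{The bound $n^{-aps/\kappa_1}$ under} (M), \emph{for $a\le1$.} Here $\kappa_1=(1+a)s+a$. Take the states $0,\dots,m$, with
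\[
m=\lceil n^{a/\kappa_1}\rceil,\quad\varepsilon=cm^{-s},\quad L=\varepsilon n/m,\quad\lambda(j)=\varepsilon/m\ \ (j\ge1)\,.
\]
Let $g_0=1$ and $g_j(x)=m{\bf 1}_{I_j}(x)(1+\omega_j\varphi(mx-j+1))$. The marginal density is $f_\omega$. Again $L\to\infty$ and $\varepsilon L^a\le c^{1+a}$, so (M) holds. The chain avoids the state $j$ at times $1,\dots,n$ with probability $(1-\varepsilon/m)(1-1/n)^{n-1}\ge1/(2e)$. On this event the law of the sample does not depend on $\omega_j$. Hence $\|P_\omega\wedge P_{\omega'}\|\ge1/(2e)$ for neighbors.

\medskip\noindent(f) \emph{The bound $n^{-aps/\kappa_3}$, for $ps>1$.} Let
\[
m=\lceil n^{a/\kappa_3}\rceil,\quad L=m^{1/a},\quad\varepsilon_0=c/m,\quad\delta=cm^{-s-1/p'}\le\varepsilon_0\,.
\]
Take two states, with $g_1=\psi_m$ and $g_0=(1-\varepsilon_0\psi_m)/(1-\varepsilon_0)$. The function $g_0$ is a density if $c$ is small. We compare $\varepsilon=\varepsilon_0$ with $\varepsilon=\varepsilon_0+\delta$. In both cases $\varepsilon L^a\le2c$, so (M) holds. The marginal densities are $1$ and $1+\delta(\psi_m-1)/(1-\varepsilon_0)$, and their distance is of order $m^{-s}$.

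The two models differ only through the draws from $\lambda$. The sample involves at most $1+n/L$ such draws on average, and the times of the draws have the same law in both models. By the chain rule and the data processing inequality,
\[
{\rm KL}(P_1,P_0)\le\Big(1+\frac nL\Big)\frac{\delta^2}{\varepsilon_0(1-\varepsilon_0)}\ll1+nm^{-\kappa_3/a}\le2\,.
\]
We conclude by \eqref{two}.

\medskip
If $a\ge a^*$, bound (a) is the desired one. If $a<a^*$, the description of $\kappa$ after Theorem \ref{main} shows that $n^{-aps/\kappa}$ is one of the bounds (c)--(f). Together with (b), this gives $\mathcal R_n\gg n^{-\rho}$. \qed

\section{Proof of the Rosenthal inequality}\label{proofros}

Steps 1 and 2 below adapt telescoping arguments of Rio \cite{Ri}, Dedecker and Doukhan \cite{DD}, and Dedecker and Rio \cite{DR}. Step 3 is the one that replaces the two-point coefficients.

Inequality \eqref{ros2} follows from \eqref{ros1} with $\tau=\infty$, by homogeneity. To prove \eqref{ros1}, let $c$ be the point of $[\inf h,\sup h]$ nearest to $0$. The positive and negative parts of $h-c$ have variation at most $1$ and are bounded by $\min(1,|h|)$. The right-hand side of \eqref{ros1} increases with $|h|$. So we may assume that $0\le h\le1$, and also that $\mu>0$.

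Set $X_i=h(Y_i)-\mu$, $S_0=0$ and $T_i=|S_{i-1}|+1$. Let
\[
w(x)=(|x|\wedge\tau)^{p-2}\qquad\text{and}\qquad\Phi(x)=x^2w(x)\,,
\]
and let $\phi$ satisfy $\phi(0)=\phi'(0)=0$ and $\phi''=w$. The function $w$ is non-decreasing in $|x|$, and $w(tx)\le t^{p-2}w(x)$ for $t\ge1$. It follows that
\begin{equation}\label{phi}
(|x|\wedge\tau)^p\le\Phi(x)\le p^2\phi(x)\qquad\text{and}\qquad\int_0^{|x|}yw(y)\,dy\ge\frac{\Phi(x)}p\,.
\end{equation}
The central quantity is
\[
D=\sum_{i=1}^n\E\big(|X_i|B_iw(T_i)\big)\,,
\]
which is finite because all the variables are bounded. By \eqref{bv}, for $1\le i\le k\le n$, both $|\E_i(S_k-S_{i-1})|$ and $|\E_i(S_k-S_i)|$ are at most $B_i$.

\medskip\noindent{\bf Step 1: $\E\Phi(S_k)\le p^2D$ for all $k\le n$.} By convexity and a summation by parts,
\[
\phi(S_k)\le\sum_{j=1}^k\phi'(S_j)X_j=\sum_{i=1}^k\big(\phi'(S_i)-\phi'(S_{i-1})\big)(S_k-S_{i-1})\,.
\]
The increment $\phi'(S_i)-\phi'(S_{i-1})$ is $\F_i$-measurable, and its modulus is at most $|X_i|w(T_i)$. Conditioning the $i$-th term on $\F_i$ gives $\E\phi(S_k)\le D$, and we use \eqref{phi}.

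\medskip\noindent{\bf Step 2: $\E\Phi(S_n^*)\ll D$.} Let $M_k=\max(S_0,\dots,S_k)$ and $\delta_k=\phi'(M_k)-\phi'(M_{k-1})$. If $\delta_k\ne0$, then $M_k=S_k$. Hence $0\le\delta_k\le|X_k|w(T_k)$ and, by \eqref{phi},
\[
\frac{\Phi(M_n)}p\le\sum_{k=1}^n\delta_kM_k=\sum_{k=1}^n\delta_kS_k=\phi'(M_n)S_n-\sum_{k=1}^n\delta_k(S_n-S_k)\,.
\]
The expectation of the last sum has modulus at most $D$. Moreover, distinguishing whether $M_n\ge2p|S_n|$ or not,
\[
\phi'(M_n)S_n\le M_nw(M_n)|S_n|\le\frac{\Phi(M_n)}{2p}+(2p)^{p-1}\Phi(S_n)\,.
\]
By Step 1, $\E\Phi(M_n)\ll D$. The same argument applies to $(-S_k)$.

\medskip\noindent{\bf Step 3: the bound on $D$.} Let
\[
g(x)=\min\Big(|x|,\frac{x^2}{n\mu}\Big)\,,\qquad G=gw\,,\qquad G_i=\int_0^1G(S_{i-1}+tX_i)\,dt\,.
\]
The function $G$ is even and non-decreasing in $|x|$. It satisfies
\[
G(2x)\le2^pG(x)\,,\qquad|x|G(x)\le\Phi(x)\,,\qquad\mu G(x)\le\Phi(x)/n\,.
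\]
Since $h\ge0$, we have $|X_i|\le X_i+2\mu$. Also $X_iG_i=\int_{S_{i-1}}^{S_i}G$, and these integrals telescope. Finally $G_i\le G(S_{i-1})+G(S_i)$. Therefore, pathwise,
\[
\sum_{i=1}^n|X_i|G_i\le\int_0^{S_n}G(x)\,dx+2\mu\sum_{i=1}^nG_i\le\Phi(S_n)+\frac2n\sum_{i=1}^n\big(\Phi(S_{i-1})+\Phi(S_i)\big)\,.
\]
By Step 1,
\begin{equation}\label{self}
\sum_{i=1}^n\E(|X_i|G_i)\le5p^2D\,.
\end{equation}

Let $\varepsilon=1/(10p^22^p)$. We split the $i$-th term of $D$ according to the event $\{B_i\le\varepsilon g(T_i)\}$.

On this event $T_i\ge1/\varepsilon\ge4$, because $B_i\ge1$. Every point between $S_{i-1}$ and $S_i$ then has modulus at least $T_i-2\ge T_i/2$. Hence $B_iw(T_i)\le\varepsilon G(T_i)\le2^p\varepsilon G_i$. By \eqref{self}, these events contribute at most $D/2$ to $D$.

On the complementary event, $T_i\le(B_i+\sqrt{n\mu B_i})/\varepsilon$, and so $w(T_i)\le\varepsilon^{2-p}w(B_i+\sqrt{n\mu B_i})$. Using $|X_i|\le h(Y_i)+\mu$ and stationarity, we obtain
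\[
D\le\frac D2+\varepsilon^{2-p}\,n\,\E\Big[(h(Y_0)+\mu)\,B\,w\big(B+\sqrt{n\mu B}\big)\Big]\,.
\]
Together with Step 2 and \eqref{phi}, this proves \eqref{ros1}. \qed

\end{document}
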